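\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bb}{\backslash}
\newcommand{\si}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Wb}{\overline{W}(L|G|M)_\si}

\title{Wave packets on a reductive $p$-adic symmetric space:\\
a proof without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Delorme and Harinck that wave packets of
families of type II$'$ belong to the Schwartz space of a reductive $p$-adic
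symmetric space. A generating series and an integration by parts replace the
induction on the rank, and give a sharper form of their uniform estimate.
\end{abstract}

\section{Introduction}

Let $\F$ be a nonarchimedean local field whose characteristic is not $2$, and let
$H\bb G$ be a reductive symmetric space over $\F$. Delorme and Harinck \cite{DH}
single out certain families $F=(F_x)$ of tempered functions on $H\bb G$, indexed by
a compact torus $X$, which they call of type II$'$. Their main result concerns the
wave packets
$$\WW_{\psi,F}(y)=\int_X\psi(x)F_x(y)\,dx,\qquad y\in H\bb G,\ \psi\in C^\infty(X).$$
These are Schwartz functions which depend continuously on $\psi$
(\cite{DH}, Theorem 4.6), and they satisfy an estimate which is uniform in $F$
(\cite{DH}, Theorem 4.5).

We prove both statements. They follow from the inequality (Theorem \ref{uniform})
$$p_k(\WW_{\psi,F})\le C_k\,\|\psi\|_{C^{k+d}(X)}\,
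\max_{y\in Y}\|x\mapsto F_x(y)\|_{C^{k+d}(X)},$$
where $p_k$ is the $k$-th Schwartz seminorm. The integer $d$ and the
\emph{finite} set $Y$ do not depend on $k$, and they depend on $F$ only through its
exponents and its level.

The idea is the following. On a chamber, parametrized by $n\in\N^m$, a family
satisfies a linear recurrence in each coordinate (Lemma \ref{rec}). It can therefore
be written $\sum_l\phi_l(x)h_{n-l}(x)$, with finitely many smooth functions $\phi_l$
and explicit trigonometric polynomials $h_n$ of polynomial size. Near a point whose
largest coordinate is $n_i$, we replace $F$ by its constant term along the parabolic
subgroup $Q=LV$ attached to this coordinate. The nonunitary part of the constant
term decreases exponentially. For each remaining summand, a twist by a character of
$L$ multiplies all the roots of a given recurrence by the \emph{same} number. Thus
$h_n$ is an eigenfunction of a fixed vector field on $X$, with an eigenvalue at least
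proportional to $n_i$. When we integrate by parts, the derivatives fall on the
$\phi_l$ alone, and the rapid decrease follows (Proposition \ref{decay}).

The proof in \cite{DH} is modelled on those of Harish-Chandra \cite{HC}, of van den
Ban, Carmona and Delorme \cite{BaCD}, and of Waldspurger \cite{W}. It is an induction
on the rank, as are the proofs for affine Hecke algebras (\cite{DOp}, Section 6.3) and
for Eisenstein series (\cite{D2}, Proposition 5.4). It requires tempered bounds for
families and their derivatives, the transitivity of weak constant terms, a system of
seminorms adapted to all Levi subgroups, a separate estimate of the remainder, and a
descent to the derived group. None of these is needed here. For normalized Eisenstein
integrals there is another approach, due to Delorme, Harinck and Sakellaridis
(\cite{DHS}, Section 13), which starts from the Plancherel decomposition and the
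scattering operators.

Several ingredients are taken over from \cite{DH} and its predecessors: the choice
of $Q$ by the largest coordinate, the splitting of the constant term, the use of
linear recurrences, and the separation of exponents by a polynomial in a translation.
Fourier analysis along central characters also occurs there, in the reduction to the
semisimple case. The rationality of the generating series of a recurrent sequence and
Hadamard's lemma are classical. Our contribution is the eigenfunction property of
$h_n$, which lets one Fourier estimate do the work of the whole induction.

From \cite{DH} we use only definitions. Apart from the structure theory of \cite{HW},
we quote three earlier results, which are also the starting point of \cite{DH}: the
Cartan decomposition (\ref{cartan}), the lower bound (\ref{theta}), and the existence
of constant terms with the property (\ref{ct}). None of them involves a parameter.

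\section{The functions $\Theta_G$ and $N_k$ on $H\bb G$}

\noindent{\bf 2.1. Notation.}\smallskip

Algebraic groups are defined over $\F$ and are denoted like their groups of
$\F$-points. The group $G$ is connected and reductive, $\si$ is a rational involution
of $G$, and $H$ is an open algebraic subgroup of the group fixed by $\si$. We write
$\rho$ for right translation and regard functions on $H\bb G$ as functions on $G$. If
$\chi$ is a character of a subgroup $M$, then $g.\chi$ is the character
$m\mapsto\chi(g^{-1}mg)$ of $g.M=gMg^{-1}$. For a split torus $A$, the values of the
cocharacters of $A$ at a fixed uniformizer form a lattice $\Lambda(A)\subset A$. The
torus is $\si$-split if $\si$ acts on it by inversion.

A $\si$-parabolic subgroup is a parabolic subgroup $Q$ opposite to $\si(Q)$; the case
$Q=G$ is allowed. We write $Q=LV$, with $L=Q\cap\si(Q)$ and $V$ the unipotent radical.
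Everything we define for $H\bb G$ applies to $(L\cap H)\bb L$. Let $A_L$ be the largest
central $\si$-split torus of $L$, and $\Delta(Q)$ the set of simple roots of $A_L$ in
$\mathrm{Lie}\,V$. We put
$$\delta_Q(l)=|\det\mathrm{Ad}(l)_{|\mathrm{Lie}\,V}|,\qquad
A_Q^-=\{a\in A_L:\ |\alpha(a)|\le1,\ \alpha\in\Delta(Q)\}.$$

The unramified characters $\chi$ of $L$ with $\chi\circ\si=\chi^{-1}$ form a group whose
neutral component is a complex torus $X(L)_\si$. Its unitary part $X(L)_{\si,u}$
separates the points of $\Lambda(A_L)$.

We always denote by $P_0=M_0U_0$ a minimal $\si$-parabolic subgroup, and we write
$A_0=A_{M_0}$. Let $b\in\Lambda(A_0)\cap A^-_{P_0}$. The $\si$-parabolic subgroup
\emph{attached to $b$} is the group $Q=LV\supset P_0$ such that $L$ is the centralizer
of $b$ and the roots of $A_0$ in $\mathrm{Lie}\,V$ are those with $|\alpha(b)|<1$. One
has $b\in\Lambda(A_L)$. The group $P_0\cap L$ is a minimal $\si$-parabolic subgroup of
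$L$, and $\delta_{P_0}=\delta_Q\,\delta_{P_0\cap L}$ on $A_0$.

\medskip\noindent{\bf 2.2. The Cartan decomposition and the size of $\Theta_G$.}\smallskip

Let $\Xi$ be Harish-Chandra's function on $G$ and let $\|\cdot\|\ge1$ be the
submultiplicative norm given by an embedding of $G$ in a general linear group
(\cite{W}, I.1 and II.1). For $k\in\mathbb Z$ one sets
$$\Theta_G(Hg)=\Xi(\si(g)^{-1}g)^{1/2},\qquad N_k(Hg)=(1+\log\|\si(g)^{-1}g\|)^k.$$

By \cite{BeOh}, Theorem 1.1, there are a finite set $\mathcal P$ of minimal
$\si$-parabolic subgroups and a compact set $\Omega\subset G$ with
\begin{equation}\label{cartan}
G=\bigcup_{P_0\in\mathcal P}HA^-_{P_0}\Omega .
\end{equation}
By \cite{L}, Proposition 6, for every $P_0$ and every compact set $\Omega\subset G$
there are $c>0$ and $d_0\in\N$ with
\begin{equation}\label{theta}
\Theta_G(Ha\omega)\ge c\,\delta_{P_0}(a)^{1/2}N_{-d_0}(Ha),\qquad
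a\in A^-_{P_0},\ \omega\in\Omega .
\end{equation}
This is the classical lower bound for $\Xi$, taken at the point
$\si(\omega)^{-1}a^2\omega$.

\section{Tempered functions and recurrent sequences}

\noindent{\bf 3.1. Cones.}\smallskip

Given $a_1,\dots,a_m\in\Lambda(A_0)\cap A_{P_0}^-$, we denote by $Q_j=L_jV_j$ the
$\si$-parabolic subgroup attached to $a_j$. For $n\in\N^m$ we write
$a^n=a_1^{n_1}\cdots a_m^{n_m}$ and $|n|=\max_jn_j$. We call $(P_0;a_1,\dots,a_m)$ a
\emph{cone} if for each $i$ there is a positive character $\eta_i\in X(L_i)_\si$ with
\begin{equation}\label{eta}
\eta_i(a_i)<1,\qquad \eta_i(a_j)\le1\quad(1\le j\le m).
\end{equation}

\begin{Lemma}\label{cones}
There are finitely many cones and a compact set $\Omega\subset G$ such that every point
of $H\bb G$ has the form $Ha^n\omega$ for one of these cones, with $n\in\N^m$ and
$\omega\in\Omega$.
\end{Lemma}

\begin{proof}
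Let $P_0\in\mathcal P$ and $\Delta(P_0)=\{\beta_1,\dots,\beta_{m'}\}$. The neutral
component of the common kernel of these roots is $A_G$. So we can complete them to a
basis, over $\mathbb Q$, of the rational characters of $A_0$ by rational characters
$\beta_{m'+1},\dots,\beta_m$ of $G$ with $\beta_j\circ\si=\beta_j^{-1}$. Positive
multiples of the dual basis give elements $a_j\in\Lambda(A_0)$ with
$|\beta_j(a_j)|<1$ and $|\beta_i(a_j)|=1$ for $i\ne j$. They form a cone: take
$\eta_i=\delta_{Q_i}$ for $i\le m'$, and $\eta_i=|\beta_i|$ for $i>m'$, in which case
$Q_i=G$.

By Euclidean division, every $a\in A_0$ with all $|\beta_j(a)|\le1$ is the product of
some $a^n$ and an element of a fixed compact set. Replacing some of
$\beta_{m'+1},\dots,\beta_m$ by their inverses, we cover $A^-_{P_0}$ in this way with
$2^{m-m'}$ cones. It remains to apply (\ref{cartan}).
\end{proof}

\noindent{\bf 3.2. Constant terms.}\smallskip

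Let $\mathcal A(H\bb G)$ be the space of functions on $H\bb G$ whose right translates
span a smooth admissible $G$-module. For each $\si$-parabolic subgroup $Q=LV$, the
constant term is a linear map $f\mapsto f_Q$ from $\mathcal A(H\bb G)$ to
$\mathcal A((L\cap H)\bb L)$ (cf.\ \cite{L}, \cite{KT}). It has the following property
(\cite{D1}, Proposition 3.7). Given $P_0\subset Q$ and a compact open subgroup $J$,
there is $\varepsilon>0$ such that
\begin{equation}\label{ct}
f(a)=\delta_Q(a)^{1/2}f_Q(a)
\end{equation}
whenever $f\in\mathcal A(H\bb G)$ is right $J$-invariant, $a\in A^-_{P_0}$, and
$|\alpha(a)|<\varepsilon$ for the roots $\alpha\in\Delta(P_0)$ occurring in
$\mathrm{Lie}\,V$.

The function $f_Q$ is a finite sum of generalized eigenfunctions of $A_L$. The
characters of $A_L$ which occur in some $(\rho(g)f)_Q$, $g\in G$, are the
\emph{exponents of $f$ along $Q$}. One calls $f$ \emph{tempered} if, for all $Q$, each
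exponent $\chi$ along $Q$ satisfies
\begin{equation}\label{temp}
|\chi|=\prod_{\alpha\in\Delta(Q)}|\alpha|^{c_\alpha}\quad\text{with all }c_\alpha\ge0 .
\end{equation}
One then writes $f_Q=f_Q^{\rm w}+f_Q^+$, where the weak constant term $f_Q^{\rm w}$
collects the unitary exponents and $f_Q^+$ the others.

\medskip\noindent{\bf 3.3. Families of type I and I$'$.}\smallskip

Let $X$ be the maximal compact subgroup of a complex algebraic torus, $dx$ its Haar
measure of mass $1$, and $B$ its algebra of trigonometric polynomials. By a
\emph{monomial} we mean a complex multiple $\lambda$, possibly zero, of a character of
$X$. Its modulus $|\lambda|$ is constant, and $B^\times$ is the set of nonzero
monomials. We fix a basis of invariant vector fields on $X$ and denote by $\|\phi\|_r$
the largest sup norm of the derivatives of $\phi$ of order at most $r$.

\begin{Definition}[\cite{DH}, Definition 3.5]\label{I}
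A family $F=(F_x)_{x\in X}$ of tempered functions on $H\bb G$ is of \emph{type I}, with
level $J$ and set of exponents $\EE=(\EE_Q)$, if the following holds.

a) Each $F_x$ is right invariant under the compact open subgroup $J$.

b) For each $y\in H\bb G$, the function $F(y):x\mapsto F_x(y)$ is smooth.

c) The derivatives of $F_x$ with respect to $x$ lie in $\mathcal A(H\bb G)$.

d) For each $\si$-parabolic subgroup $Q=LV$, $\EE_Q$ is a finite list, repetitions
allowed, of homomorphisms $\xi:A_L\to B^\times$ whose moduli have the form
(\ref{temp}), and
\begin{equation}\label{ann}
\prod_{\xi\in\EE_Q}\bigl(\rho(a)-\xi(a)(x)\bigr)\,(\rho(g)F_x)_Q=0,\qquad
a\in A_L,\ g\in G,\ x\in X.
\end{equation}
\end{Definition}

We now fix the $\si$-stable Levi subgroup $M$ of a $\si$-parabolic subgroup, and a
surjective morphism $x\mapsto\chi_x$, with finite kernel, from $X$ to $X(M)_{\si,u}$.

\begin{Definition}[\cite{DH}, Definition 4.4 (1)]\label{Iprime}
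A family $F$ of type I is an \emph{$M$-family of type I$'$} if the following holds.

(i) There is a unitary character $\mu_G$ of $A_G$ such that
$\rho(a)F_x=\mu_G(a)\chi_x(a)F_x$ for $a\in A_G$ and $x\in X$.

(ii) For each $Q=LV$, the exponents of $F_x$ along $Q$ are among the characters
$\mu\,(w.\chi_x)_{|A_L}$, where $(\mu,w)$ runs over a finite set independent of $x$.
Here $\mu$ is a character of $A_L$, and $w\in G$ satisfies $A_L\subset w.M$.
\end{Definition}

In \cite{DH}, $\mu$ satisfies (\ref{temp}) and $w$ lies in a chosen set of
representatives of double cosets. We shall not need these restrictions.

Let $\Seq$ be the $B$-module of all maps $u:\N^m\to C^\infty(X)$. It carries commuting
$B$-linear shifts $T_1,\dots,T_m$, given by
$(T_ju)(n)=u(n_1,\dots,n_j+1,\dots,n_m)$.

\begin{Lemma}\label{rec}
Let $a_1,\dots,a_m\in\Lambda(A_0)\cap A^-_{P_0}$ and let $J$ be a compact open
subgroup. There is $t\in\N$ with the following property. Let $F$ be of type I, with
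level $J$ and set of exponents $\EE$, and define $u\in\Seq$ by
$$u(n)(x)=\delta_{P_0}(a^n)^{-1/2}F_x(a^n).$$
Then, for each $j$:

{\rm(i)} $u(n)(x)=\delta_{P_0\cap L_j}(a^n)^{-1/2}(F_x)_{Q_j}(a^n)$ if $n_j\ge t$.

{\rm(ii)} $R_j(T_j)u=0$, where $R_j(T)=T^t\prod_{\xi\in\EE_{Q_j}}(T-\xi(a_j))$. The
roots of $R_j$ are monomials of modulus at most $1$.

{\rm(iii)} If $F$ is an $M$-family of type I$'$, then $u$ is annihilated by a product of
operators $T_j-\lambda$ with $\lambda(x)=c\,\chi_x(w^{-1}a_jw)$, where $c\in\C$,
$w\in G$ and $w^{-1}a_jw\in M$.
\end{Lemma}

\begin{proof}
A root $\alpha$ of $A_0$ in $\mathrm{Lie}\,V_j$ satisfies
$|\alpha(a^n)|\le|\alpha(a_j)|^{n_j}$ and $|\alpha(a_j)|<1$. Hence (i) follows from
(\ref{ct}). Since $a_j$ is central in $L_j$, we have $\delta_{P_0\cap L_j}(a_j)=1$. So
applying $T_j$ to the right side of (i) amounts to applying $\rho(a_j)$ to
$(F_x)_{Q_j}$, and (ii) follows from Definition \ref{I} d).

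For fixed $x$, the minimal polynomial of $\rho(a_j)$ at the vector $(F_x)_{Q_j}$ has
degree at most the length $q$ of $\EE_{Q_j}$, and its roots are values of exponents at
$a_j$. In case (iii) it therefore divides
$\prod_{(\mu,w)}(T-\mu(a_j)\chi_x(w^{-1}a_jw))^q$. We multiply this polynomial by $T^t$,
which corresponds to $c=0$, and use (i) again.
\end{proof}

\noindent{\bf 3.4. Integrals of recurrent sequences.}\smallskip

The group $G$ plays no role in this subsection. A nonzero element of $B$ vanishes on no
nonempty open subset of $X$. Hence $\Seq$ is torsion free, and it embeds in the vector
space $\mathcal K\otimes_B\Seq$ over the field of fractions $\mathcal K$ of $B$. For
$u\in\Seq$ we put $\|u\|_{r,q}=\max_{|l|\le q}\|u(l)\|_r$.

We fix polynomials $R_1,\dots,R_m\in B[T]$, each a product of factors $T-\lambda$ with
$\lambda$ a monomial and $|\lambda|\le1$. Let $e$ be the sum of their degrees, and let
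$$\Seq_R=\{u\in\Seq:\ R_j(T_j)u=0\text{ for all }j\}.$$
We also fix an index $i$, and denote by $R_i^+$ the product of the factors of $R_i$ with
$|\lambda|<1$. The constants $C$ below may depend on the fixed data and on $r$, but not
on the sequences or on $n$.

\begin{Proposition}\label{decay}
For every $r\in\N$, the inequality
\begin{equation}\label{dec}
\Bigl|\int_Xv(n)\,dx\Bigr|\le C\,(1+|n|)^e(1+n_i)^{-r}\,\|v\|_{r,e},\qquad n\in\N^m,
\end{equation}
holds for the sequences $v\in\Seq_R$ of either of the following classes.

{\rm(a)} Those with $R_i^+(T_i)v=0$.

{\rm(b)} Those which, for each $j$, are annihilated by a product of operators
$T_j-\lambda$, where the $\lambda$ are monomials with $\partial\lambda=\kappa_j\lambda$.
Here $\partial$ is a fixed invariant complex vector field on $X$, and
$\kappa_1,\dots,\kappa_m\ge0$ are fixed real numbers with $\kappa_i>0$.
\end{Proposition}

\begin{proof}
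In case (a), we replace $R_i$ by $R_i^+$. In case (b), we keep in each $R_j$ only the
factors with $\partial\lambda=\kappa_j\lambda$. The new $R_j(T_j)$ still annihilates $v$,
because the new $R_j$ is a multiple of the greatest common divisor, in $\mathcal K[T]$,
of the old one and of the product given in (b).

Let $\Pi_j=\prod_\lambda(1-\lambda z_j)$, where $\lambda$ runs over the roots of $R_j$
with multiplicity. The relation $R_j(T_j)v=0$ says that the formal series
$\Pi_j\sum_nv(n)z^n$ has degree less than $\deg R_j$ in $z_j$. Therefore
$$\Pi_1\cdots\Pi_m\sum_nv(n)z^n=\sum_{|l|\le e}\phi_l\,z^l .$$
Each $\phi_l$ is a fixed $B$-linear combination of the $v(l')$ with $|l'|\le e$, so that
$\|\phi_l\|_r\le C\|v\|_{r,e}$. Writing $(\Pi_1\cdots\Pi_m)^{-1}=\sum_nh_nz^n$, we get
$$v(n)=\sum_{|l|\le e,\ n-l\in\N^m}\phi_l\,h_{n-l}.$$
As $l$ stays bounded, it is enough to show that, for $\phi\in C^\infty(X)$,
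\begin{equation}\label{hn}
\Bigl|\int_X\phi\,h_n\,dx\Bigr|\le C(1+|n|)^e(1+n_i)^{-r}\|\phi\|_r .
\end{equation}
Expanding the geometric series, we see that $h_n$ is a sum of at most $(1+|n|)^e$ terms.
Each term is a product of $n_1$ roots of $R_1$, \dots, $n_m$ roots of $R_m$.

In case (a), it follows that $|h_n|\le(1+|n|)^e\gamma^{n_i}$ for a fixed $\gamma<1$, which
gives (\ref{hn}). In case (b), it follows that $|h_n|\le(1+|n|)^e$ and
$$\partial h_n=\kappa(n)h_n,\qquad\text{where }\ \kappa(n)=\sum_j\kappa_jn_j\ge\kappa_in_i .$$
Then (\ref{hn}) results from the integration by parts
$$\int_X\phi\,h_n\,dx=(1+\kappa(n))^{-r}\int_Xh_n\,(1-\partial)^r\phi\,dx .$$
\end{proof}

The next Lemma is what makes the final estimate uniform in the family.

\begin{Lemma}\label{split}
Let $u\in\Seq_R$ be a finite sum $u=v^++\sum_sv_s$ of elements of $\Seq$ such that
$$R_i^+(T_i)v^+=0,\qquad T_iv_s=\lambda_sv_s,$$
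where the $\lambda_s$ are distinct monomials of modulus $1$. Then every term $v$ of this
sum lies in $\Seq_R$, and $\|v\|_{r,e}\le C\|u\|_{r+e,2e}$ for every $r\in\N$.
\end{Lemma}

\begin{proof}
We discard the $v_s$ which are zero. Generalized eigenspaces of $T_i$ in
$\mathcal K\otimes_B\Seq$ are independent, so the $\lambda_s$ are roots of $R_i$. In
particular there are at most $e$ of them, and it is enough to treat the $v_s$. Fix $s$,
and let $S$ be the product of the factors of $R_i$ different from $T-\lambda_s$. Then
$S(T_i)$ annihilates all the terms but $v_s$, whence
$$S(\lambda_s)\,v_s=S(T_i)\,u .$$
The right side lies in $\Seq_R$ and $S(\lambda_s)\ne0$, so $v_s\in\Seq_R$. Moreover
$\|S(T_i)u\|_{r+e,e}\le C\|u\|_{r+e,2e}$, and $S(\lambda_s)$ is a product of at most $e$
differences $b=\lambda-\lambda'$ of distinct roots of $R_i$. It remains to see that
$$\|\phi\|_r\le C\|b\phi\|_{r+1},\qquad\phi\in C^\infty(X),\ r\in\N.$$
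The question is local on $X$, and it is trivial where $b\neq0$. If $b(x_0)=0$, then
$\lambda'/\lambda$ is the translate by $x_0$ of a nontrivial character. So there are
coordinates $(\theta,\theta')$ centered at $x_0$ in which $b$ is $\theta$ times a
nonvanishing smooth function. We conclude by Hadamard's formula
$$\phi(\theta,\theta')=\int_0^1\frac{\partial(\theta\phi)}{\partial\theta}
(\tau\theta,\theta')\,d\tau .$$
\end{proof}

\section{Wave packets in the Schwartz space}

\begin{Definition}
For a function $f$ on $H\bb G$ and $k\in\N$, put
$p_k(f)=\sup N_k\,\Theta_G^{-1}|f|$. The Schwartz space $\mathcal C(H\bb G)$ consists of
the $f$ which are right invariant under some compact open subgroup and have all
$p_k(f)$ finite.
\end{Definition}

Let $Q=LV$ be a $\si$-parabolic subgroup. Fix $\si$-stable maximal split tori
$\tilde A\subset M$ and $\tilde A'\subset L$ whose $\si$-split parts $A$ and $A'$ are
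maximal $\si$-split tori. The elements $s\in G$ with
$$s.\tilde A=\tilde A',\qquad s.A=A',\qquad A_L\subset s.A_M$$
lie in finitely many cosets $Ls$. We fix one such element in each of these cosets, and
call the resulting set $\Wb$. For $s$ in this set, $s.M$ is the $\si$-stable Levi
subgroup of a $\si$-parabolic subgroup of $L$, and $x\mapsto s.\chi_x$ is a finite
covering of $X(s.M)_{\si,u}$ by $X$.

\begin{Definition}[\cite{DH}, Definition 4.4 (2)]\label{II}
An $M$-family $F$ of type I$'$ is of \emph{type II$'$} if, for all $Q=LV$ and $g\in G$,
\begin{equation}\label{weak}
(\rho(g)F_x)^{\rm w}_Q=\sum_{s\in\Wb}F_{Q,s}(g)_x,\qquad x\in X,
\end{equation}
where $F_{Q,s}(g)$ is an $s.M$-family of type I$'$ on $(L\cap H)\bb L$ for the covering
$x\mapsto s.\chi_x$.
\end{Definition}

\begin{Theorem}\label{uniform}
Fix a set of exponents $\EE$ and a compact open subgroup $J$. There are a finite set
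$Y\subset H\bb G$, an integer $d$ and constants $C_k$ such that
$$p_k(\WW_{\psi,F})\le C_k\,\|\psi\|_{k+d}\,\max_{y\in Y}\|F(y)\|_{k+d}$$
for all $k\in\N$, all $\psi\in C^\infty(X)$ and all $M$-families $F$ of type II$'$ with
level $J$ and set of exponents $\EE$.
\end{Theorem}

\begin{proof}
No constant in this proof depends on $F$ or $\psi$.

\smallskip\noindent{\bf Reduction to a sequence.}
We take the cones and the set $\Omega$ of Lemma \ref{cones}, and cover $\Omega$ by
finitely many cosets $gJ$. Fix one cone and one coset. By the definitions, the family
$F'_x=\psi(x)\rho(g)F_x$ is of type II$'$, with level $g.J$ and set of exponents $\EE$.
Let $u$, $t$ and $R_1,\dots,R_m$ be attached to $F'$ by Lemma \ref{rec}. The $R_j$ do not
depend on $F$ or $\psi$, and we use the notation of 3.4 for them. For
$\omega\in\Omega\cap gJ$ we have
$$\WW_{\psi,F}(Ha^n\omega)=\delta_{P_0}(a^n)^{1/2}\int_Xu(n)\,dx .$$
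Since the norm on $G$ is submultiplicative, $N_1(Ha^n)$ and $N_1(Ha^n\omega)$ are at most
$C(1+|n|)$. So (\ref{theta}) gives
\begin{equation}\label{red}
\bigl(N_k\Theta_G^{-1}|\WW_{\psi,F}|\bigr)(Ha^n\omega)\le
C(1+|n|)^{k+d_0}\Bigl|\int_Xu(n)\,dx\Bigr| .
\end{equation}
We shall prove that, for every $r\in\N$,
\begin{equation}\label{goal}
\Bigl|\int_Xu(n)\,dx\Bigr|\le C(1+|n|)^{e-r}\|u\|_{r+e,2e},\qquad n\in\N^m .
\end{equation}
The Theorem follows from (\ref{red}), from (\ref{goal}) with $r=k+d_0+e$, and from the
Leibniz rule. One takes for $d$ the largest value of $d_0+2e$, and for $Y$ the set of all
points $Ha^lg$ with $|l|\le2e$, as the cone and the coset vary.

If $m=0$, (\ref{goal}) is trivial. Otherwise we fix $i$ and prove it for those $n$ with
$n_i=|n|$.

\smallskip\noindent{\bf Decomposition of the sequence.}
Write $Q=LV$ for $Q_i$. For $s\in\Wb$, put
$$v_s(n)(x)=\delta_{P_0\cap L}(a^n)^{-1/2}\,F'_{Q,s}(1)_x(a^n),\qquad v^+=u-\sum_sv_s .$$
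These are elements of $\Seq$. Let us check the hypotheses of Lemma \ref{split}.

By Lemma \ref{rec} (i) and (\ref{weak}),
$$v^+(n)(x)=\delta_{P_0\cap L}(a^n)^{-1/2}(F'_x)_Q^+(a^n)\qquad\text{if }n_i\ge t .$$
We have $|\alpha(a_i)|<1$ for all $\alpha\in\Delta(Q)$. So, by (\ref{temp}), an exponent
$\chi$ along $Q$ is nonunitary exactly when $|\chi(a_i)|<1$. Thus $(F'_x)_Q^+$ is the part
of $(F'_x)_Q$ which belongs to the eigenvalues of $\rho(a_i)$ of modulus less than $1$.
It is therefore annihilated by the product of those factors of (\ref{ann}), taken at
$a=a_i$, for which $|\xi(a_i)|<1$. As $R_i^+$ includes the factor $T^t$, we obtain
$R_i^+(T_i)v^+=0$.

Definition \ref{Iprime} (i), applied to $F'_{Q,s}(1)$, gives $T_iv_s=\lambda_sv_s$ with
$$\lambda_s(x)=c_s\,\chi_x(s^{-1}a_is),\qquad|c_s|=1 .$$
Suppose that $\lambda_s=\lambda_{s'}$. Taking $x=1$ gives $c_s=c_{s'}$. Hence the elements
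$s^{-1}a_is$ and $s'^{-1}a_is'$ of $\Lambda(A_M)$ are not separated by $X(M)_{\si,u}$, so
they are equal. Then $s's^{-1}$ lies in the centralizer $L$ of $a_i$, and $s=s'$.

Lemma \ref{split} now shows that $v^+$ and the $v_s$ lie in $\Seq_R$, and that their
seminorms $\|\cdot\|_{r,e}$ are at most $C\|u\|_{r+e,2e}$.

\smallskip\noindent{\bf Decrease of the terms.}
The sequence $v^+$ is in class (a) of Proposition \ref{decay}. We show that $v_s$ is in
class (b). Let $\eta=\eta_i$ and $\kappa_j=-\log\eta(a_j)$. By (\ref{eta}),
$\kappa_j\ge0$ and $\kappa_i>0$. The restrictions to $s.M$ of the characters
$\eta^{-\sqrt{-1}\,\tau}$, $\tau\in\mathbb R$, form a one-parameter subgroup of
$X(s.M)_{\si,u}$. We lift it to a one-parameter subgroup $(x_\tau)$ of $X$, and we set
$$\partial\phi(x)=\frac1{\sqrt{-1}}\,\frac d{d\tau}\phi(xx_\tau)\Big|_{\tau=0}.$$
This vector field depends only on $\eta$ and $s$.

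We apply Lemma \ref{rec} (iii) to the group $L$, its minimal $\si$-parabolic subgroup
$P_0\cap L$, the same elements $a_1,\dots,a_m$, and the $s.M$-family $F'_{Q,s}(1)$. For
each $j$, it shows that $v_s$ is annihilated by a product of operators $T_j-\lambda$ with
$$\lambda(x)=c\,(s.\chi_x)(w^{-1}a_jw),\qquad w\in L .$$
Because $\eta$ is a character of $L$, we have $\eta(w^{-1}a_jw)=\eta(a_j)$ for every such
$w$. Hence $\lambda(xx_\tau)=\exp(\sqrt{-1}\,\kappa_j\tau)\lambda(x)$, that is,
$\partial\lambda=\kappa_j\lambda$.

So (\ref{dec}) holds for $v^+$ and for each $v_s$. Adding these inequalities, we get
(\ref{goal}) for $n_i=|n|$.
\end{proof}

Theorem \ref{uniform} contains Theorem 4.5 of \cite{DH}. The latter asserts that, given
$\EE$, $J$ and $k$, there are finite sets $D$, $D_0$ of invariant differential operators
on $X$ such that, for every integer $n\ge0$,
$$p_k(\WW_{\psi,F})\le C\,p^X(G,D,n,F)\,\max_{Z\in D_0}\|Z\psi\|_0,$$
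with $C$ independent of $F$ and $\psi$. Here $p^X(G,D,n,F)$ is a supremum of terms
attached to $G$ and to certain proper $\si$-parabolic subgroups. The term attached to $G$
is
$$\sup_{y\in H\bb G}\ \max_{Z\in D}\ N_{-n}(y)\,\Theta_G(y)^{-1}\|Z(F(y))\|_0 .$$
Take for $D$ and $D_0$ the set of derivatives of order at most $k+d$. As $Y$ is finite,
this one term bounds $\max_{y\in Y}\|F(y)\|_{k+d}$ up to the factor
$\max_YN_n\Theta_G$, and the assertion follows.

\begin{Theorem}[\cite{DH}, Theorem 4.6]\label{main}
Let $F$ be an $M$-family of type II$'$ on $H\bb G$.

{\rm(i)} For every $\psi\in C^\infty(X)$, the wave packet $\WW_{\psi,F}$ lies in
$\mathcal C(H\bb G)$.

{\rm(ii)} For every $k\in\N$, the function $\psi\mapsto p_k(\WW_{\psi,F})$ is bounded by a
continuous seminorm on $C^\infty(X)$.
\end{Theorem}

\begin{proof}
The wave packet is right invariant under the level of $F$. The numbers
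$\|F(y)\|_{k+d}$, $y\in Y$, are finite by Definition \ref{I} b). Hence Theorem
\ref{uniform} bounds $p_k(\WW_{\psi,F})$ by a multiple of $\|\psi\|_{k+d}$.
\end{proof}

\begin{Remark}
(1) Condition c) of Definition \ref{I} was never used, and (\ref{weak}) was used only for
$Q=G$ and for maximal proper $\si$-parabolic subgroups.

(2) The smoothness of the separate terms of (\ref{weak}) is essential to the argument. On
the unit circle, the sequence $u(n)=x^n+x^{n-2}+\dots+x^{-n}$ is annihilated by
$(T-x)(T-x^{-1})$, but its integral is $1$ for all even $n$. Its two eigencomponents
$\pm x^{\pm(n+1)}/(x-x^{-1})$ have poles.

(3) Eisenstein integrals built from square integrable data give families of type II$'$
after multiplication by a suitable polynomial. This separate result (\cite{DH},
Theorem 5.1, based on \cite{CD}) supplies the main examples for Theorem \ref{main}. It is
neither used nor reproved here.
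\end{Remark}

\end{document}
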